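\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,algorithm}
\usepackage[noend]{algpseudocode}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{claim}[theorem]{Claim}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\OPT}{OPT}
\DeclareMathOperator{\cost}{cost}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\polylog}{polylog}
\DeclareMathOperator{\nnz}{nnz}
\DeclareMathOperator{\tr}{tr}

\title{Robust Total Least Squares in Input Sparsity Time:\\ A Fourth-Root Approximation and Its Limits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Total least squares corrects the rows of $A\in\R^{m\times n}$ and $B\in\R^{m\times d}$ so that $\wh AX=\wh B$ has a solution, and pays the sum of the squared lengths of the corrections. Its robust version pays the sum of the lengths. This is the $\ell_1$ subspace approximation problem: find an $n$-dimensional subspace with the least total distance to $m$ points. To our knowledge, the best ratio known in polynomial time was about $\sqrt n$, and an approximation scheme had not been ruled out.

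We give an $O(n^{1/4}\log n)$-approximation, with dimension exactly $n$, in time $\wt O(\nnz(A)+\nnz(B))+d\cdot\poly(n)$. We also prove three lower bounds, all for $d=1$. Under the randomized Exponential Time Hypothesis, no constant ratio is possible in polynomial time. Under the Planted Clique conjecture, the ratio $n^{1/8-\epsilon}$ is impossible. Under a noisy planted sparse vector conjecture, the ratio $n^{1/4-\epsilon}$ is impossible, so that our exponent is optimal. Finally, we extend the algorithm and two of the lower bounds to $p$-th powers of distances for every $1\le p<2$.
\end{abstract}

\section{Introduction}

In total least squares, the input is $A\in\R^{m\times n}$ and $B\in\R^{m\times d}$, and both matrices may be noisy. We look for nearby matrices $\wh A,\wh B$ and an $X$ with $\wh AX=\wh B$. Geometrically, the rows of $C=[A,\ B]$ are points in $\R^{n+d}$, and we fit an $n$-dimensional subspace to them by minimizing the sum of squared distances. The singular value decomposition (SVD) solves this problem. Diao, Song, Woodruff and Yang \cite{dswy19} showed how to find a $(1+\epsilon)$-approximate $X$, up to an arbitrarily small additive error, in time $\wt O(\nnz(C))+d\cdot\poly(n/\epsilon)$.

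Squared distances give a few bad rows a large influence on the answer. The classical remedy is to minimize the sum of the distances themselves \cite{sw87}. The resulting problem is known as orthogonal $\ell_1$ regression, $R_1$-PCA \cite{dzhz06}, and $\ell_1$ subspace approximation. It is a central objective in robust subspace recovery; see the survey \cite{lm18}. For ordinary regression, removing the square leaves a convex problem. Here it does not. Already for $d=1$ we must minimize $\|Cx\|_1$ over the unit sphere.

When the subspace has small dimension, the problem is well understood. Following \cite{dv07,fmsw10}, Clarkson and Woodruff \cite{cw15} gave a $(1+\epsilon)$-approximation in input sparsity time plus an additive term $\exp(\poly(n/\epsilon))$. This is of no use for total least squares, where $n$ is the number of features and is large. In polynomial time, one can get a constant ratio by returning a subspace of larger dimension \cite{dv07,cw15}, but such a subspace does not define a matrix $X$. With dimension exactly $n$, the best stated ratio that we know of is $\sqrt{n+d}$ \cite{gf25}. Sampling $\wt O(n)$ rows, for example as in \cite{wy25}, and computing their SVD improves this to $\wt O(\sqrt n)$. The best lower bound that we know of is NP-hardness within a factor $1+1/\poly(n+d)$ \cite{cw15}.

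This leaves every possibility open between an approximation scheme and a ratio of $\sqrt n$. In contrast, for $p$-th powers of distances with $p>2$, the optimal ratio is a known constant depending on $p$ \cite{dtv11,grsw12}. The question we address is how well the robust problem can be approximated, and whether that ratio can be reached in input sparsity time.

\subsection{Our Contributions}

Our main result, Theorem~\ref{thm:main}, is an $O(n^{1/4}\log n)$-approximation for all $n$ and $d$. It returns a subspace of dimension exactly $n$, and its running time is
\[
\wt O(\nnz(A)+\nnz(B))+d\cdot\poly(n).
\]
Theorem~\ref{thm:hard} shows that a polynomial loss is necessary and, under the last hypothesis below, that $1/4$ is the right exponent.

\begin{center}
\begin{tabular}{|l|l|l|}\hline
{\bf Result} & {\bf Ratio} & {\bf Assumption}\\ \hline
Earlier algorithms & $\wt O(n^{1/2})$ & none\\ \hline
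Earlier hardness & $1+1/\poly(n+d)$ & $\mathrm{P}\ne\mathrm{NP}$\\ \hline
Algorithm (Theorem~\ref{thm:main}) & $O(n^{1/4}\log n)$ & none\\ \hline
Hardness (Theorem~\ref{thm:hard}(a)) & $2^{(\log n)^{1/2-\epsilon}}$ & randomized ETH\\ \hline
Hardness (Theorem~\ref{thm:hard}(b)) & $n^{1/8-\epsilon}$ & Planted Clique\\ \hline
Hardness (Theorem~\ref{thm:hard}(c)) & $n^{1/4-\epsilon}$ & noisy planted vector\\ \hline
\end{tabular}
\end{center}

The algorithm first samples $O(n\log n)$ rows. It then chooses the normal directions of the subspace one at a time. Each step has two candidates: a smallest singular vector, and the best solution among a family of linear programs given by the columns of the pseudoinverse. The key inequality, Claim~\ref{clm:key}, says that the two cannot both be bad. If $j$ directions remain to be chosen, the $\ell_2$ cost of the first times the $\ell_1$ cost of the second is at most $\OPT^2/j^{3/2}$. Applying the case $j=1$ to a random normal direction of the optimum would give only $\OPT^2/j$, and the total cost would then grow polynomially with the number of steps. With the exponent $3/2$, the steps sum to a harmonic series.

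Several ideas come from earlier work. Solving one linear program per coordinate is the method of Spielman, Wang and Wright \cite{sww12} and of Demanet and Hand \cite{dh14} for finding a sparse vector in a subspace; see also \cite{bks14}. It applies directly when $d=1$ and $C$ has orthonormal columns. We handle an arbitrary $C$ and any number of normal directions. Balancing a spectral solution against a coordinatewise one was used for sparse PCA in \cite{cpr16}. Our row sampling is a standard combination of \cite{cw15} and \cite{cp15}. The first lower bound follows the route from separable states to matrix norms taken in \cite{hm13,bbh12}, with a rank-one test built from an $\ell_1$ norm. The second builds on the link between planted cliques and sparse eigenvalues \cite{br13}. The third is a direct consequence of its hypothesis.

We do not prove NP-hardness of a constant ratio. Under Planted Clique alone, a gap between the exponents $1/8$ and $1/4$ remains.

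{\bf Notation.} We write $\nnz(C)$ for the number of nonzero entries of $C$, $C_i$ for its $i$-th row, $C^\dagger$ for its pseudoinverse, and $\|C\|_F$ for its Frobenius norm. Let $\|C\|_{2,p}=(\sum_i\|C_i\|_2^p)^{1/p}$. For a subspace $F$, let $P_F$ be the orthogonal projection onto $F$. The notation $\wt O$ hides polylogarithmic factors. Running times count arithmetic operations. We assume $n\ge2$, and we discard zero rows of $C$. The sketching results that we use are stated in Appendix~\ref{sec:tools}.

\section{Problem Formulation}

We state the definitions for a fixed $p\in[1,2)$. Unless we say otherwise, $p=1$.

\begin{definition}[Subspace approximation]
For a matrix $C$ and a subspace $F$, let $\cost_C(F)=\|C(I-P_F)\|_{2,p}$. Let $\OPT(C)$ be the minimum of $\cost_C(F)$ over subspaces of dimension $n$. An $\alpha$-approximation is an $n$-dimensional $F$ with $\cost_C(F)\le\alpha\OPT(C)$.
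\end{definition}

\begin{definition}[Approximate robust total least squares]
Given $A\in\R^{m\times n}$, $B\in\R^{m\times d}$ and $\delta>0$, let $C=[A,\ B]$. The goal is to output $X\in\R^{n\times d}$ for which some $\wh A\in\R^{m\times n}$ satisfies
\[
\|[\wh A,\ \wh AX]-C\|_{2,p}\le\alpha\OPT(C)+\delta .
\]
\end{definition}

The rows of $[\wh A,\ \wh AX]$ lie in the row space of $[I,\ X]$, so the left side is at least $\OPT(C)$. As in \cite{dswy19}, the term $\delta$ is present because the best subspace need not be the row space of a matrix $[I,\ X]$.

\begin{algorithm}[t]
\caption{Fast Robust Total Least Squares}\label{alg:main}
\begin{algorithmic}[1]
\Procedure{FastRobustTLS}{$A,B,\delta$}\Comment{Theorem~\ref{thm:main}}
\State $C\gets[A,\ B]$
\State Let $R_1$ be a CountSketch matrix with $O(n^2)$ columns
\State Let $S_1$ be a Lewis weight sampling matrix for $CR_1$, and $C_1\gets S_1C$
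\State Let $R_2$ be a Gaussian matrix with $O(n)$ columns
\State Let $S_2$ be a Lewis weight sampling matrix for $C_1R_2$, and $C_2\gets S_2C_1$
\State Let the $r$ columns of $U$ be an orthonormal basis of the row space of $C_2$
\If{$r\le n$} let $F$ be any $n$-dimensional subspace containing this row space
\Else{} $F\gets U\cdot\textsc{Peel}(C_2U,n)$
\EndIf
\State \Return $F$ and the matrix $X$ of Claim~\ref{clm:convert}
\EndProcedure
\Procedure{Peel}{$K,n$}\Comment{$K\in\R^{s\times r}$ has rank $r>n$; Lemma~\ref{lem:peel}}
\State $Q\gets I_r$, \ $H\gets\sum_{j=1}^{r-n}1/j$, \ $\beta\gets\sqrt{s/H}$
\For{$j=r-n$ down to $1$}
\State $M\gets KQ$, and let $b_1,\dots,b_s$ be the columns of $M^\dagger$
\State Let $u$ be a unit vector minimizing $\|Mu\|_2$, and $\sigma\gets\|Mu\|_2$
\State Let $z$ minimize $\|Mz\|_1$ subject to $\langle b_i,z\rangle=1$ for some $i$\Comment{$s$ linear programs}
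\State $v\gets z/\|z\|_2$, \ $\lambda\gets\|Mv\|_1$
\If{$\beta\sqrt j\,\sigma\le j\lambda$} $x_j\gets Qu$\Comment{Spectral step}
\Else{} $x_j\gets Qv$\Comment{LP step}
\EndIf
\State Let $Q$ be an orthonormal basis of $\{x_j,\dots,x_{r-n}\}^\perp$
\EndFor
\State \Return the column span of $Q$
\EndProcedure
\end{algorithmic}
\end{algorithm}

\section{Fast Robust Total Least Squares Algorithm}\label{sec:alg}

Algorithm~\ref{alg:main} shrinks the instance twice, solves the small instance, and converts the resulting subspace into a matrix $X$. We go through these steps in order.

The ratio of procedure \textsc{Peel} will depend on the number of rows, so we first bring that number down to $O(n\log n)$. A constant loss is acceptable here.

\begin{claim}[Reducing the number of rows]\label{clm:sample}
Let $1\le p<2$. Let $R$ be a CountSketch matrix with $O(n^2)$ columns or a Gaussian matrix with $O(n)$ columns, and let $S$ be a Lewis weight sampling matrix for $CR$. There is an absolute constant $c$ such that, with probability at least $0.95$, we have $\OPT(SC)\le c\OPT(C)$ and
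\[
\cost_C(F)\le2\cost_{SC}(F)+c\OPT(C)\qquad\text{for every subspace }F.
\]
\end{claim}

The proof is in Appendix~\ref{sec:pf_sample}. We apply the claim first with CountSketch, which is fast, and then with a Gaussian matrix, which has few columns. This leaves a matrix $K=C_2U$ with $s=O(n\log n)$ rows and full column rank $r\le s$.

For the next two claims, fix an iteration $j$ of \textsc{Peel} and write $\OPT=\OPT(K)$. The matrix $M=KQ$ has $n+j$ columns and full column rank. Let $a_1,\dots,a_s$ be its rows, written as column vectors. Since $M^\dagger M=I$ and $M^\dagger$ has spectral norm $1/\sigma$,
\begin{equation}\label{eq:frame}
\sum_{i=1}^s b_ia_i^\top=I\qquad\text{and}\qquad\|b_i\|_2\le1/\sigma .
\end{equation}
Let $\Lambda=1/\|Mz\|_1$, where $z$ is the vector found by the linear programs. By the optimality of $z$,
\begin{equation}\label{eq:lp}
|\langle b_i,y\rangle|\le\Lambda\|My\|_1\qquad\text{for all $i$ and $y$}.
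\end{equation}
Also $\langle b_i,z\rangle=1$ for some $i$, so $\|z\|_2\ge\sigma$. Hence
\begin{equation}\label{eq:lambda}
\lambda\le\frac1{\sigma\Lambda}.
\end{equation}
It remains to show that $\Lambda$ is large. Whatever directions were chosen earlier, part of the optimal solution is still available.

\begin{claim}[What remains of the optimum]\label{clm:remain}
There is a matrix $Y\in\R^{(n+j)\times j}$ with orthonormal columns and $\|MY\|_{2,1}\le\OPT$.
\end{claim}

The proof is in Appendix~\ref{sec:pf_remain}. We now test \eqref{eq:lp} on vectors in the column span of $Y$. The algorithm does not know $Y$, and does not need to.

\begin{claim}[One of the two candidates is good]\label{clm:key}
In iteration $j$,
\[
\sigma\lambda\le\OPT^2/j^{3/2}.
\]
\end{claim}

The proof is in Appendix~\ref{sec:pf_key}. The two kinds of steps accumulate differently. Spectral steps add in squares, and we pay a factor $\sqrt s$ once at the end. LP steps add linearly. The rule in \textsc{Peel} balances the two totals.

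\begin{lemma}[Analysis of procedure \textsc{Peel}]\label{lem:peel}
Let $K\in\R^{s\times r}$ have rank $r>n$, and let $H=\sum_{j=1}^{r-n}1/j$. Procedure \textsc{Peel} is deterministic and returns an $n$-dimensional subspace $F$ with
\[
\cost_K(F)\le2s^{1/4}H^{3/4}\OPT(K).
\]
\end{lemma}

The proof is in Appendix~\ref{sec:pf_peel}. To obtain $X$, we perturb the subspace slightly, in the spirit of the \textsc{Split} procedure of \cite{dswy19}.

\begin{claim}[From a subspace to a solution]\label{clm:convert}
Let $1\le p<2$. Given $\delta>0$ and an $n$-dimensional subspace $F\subseteq\R^{n+d}$, one can compute in time $O(\nnz(C))+d\cdot\poly(n)$ a matrix $X$ such that $\|[\wh A,\ \wh AX]-C\|_{2,p}\le\cost_C(F)+\delta$ for some $\wh A$.
\end{claim}

\begin{lemma}[Running time]\label{lem:time}
Algorithm~\ref{alg:main} can be implemented in time $\wt O(\nnz(C))+d\cdot\poly(n)$, at the cost of a constant factor in the approximation ratio.
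\end{lemma}

These are proved in Appendices~\ref{sec:pf_convert} and~\ref{sec:pf_time}. Appendix~\ref{sec:pf_main} combines the steps into the following theorem.

\begin{theorem}[Main result]\label{thm:main}
Let $A\in\R^{m\times n}$, $B\in\R^{m\times d}$, $C=[A,\ B]$ and $\delta>0$. Algorithm~\ref{alg:main} runs in time
\[
\wt O(\nnz(A)+\nnz(B))+d\cdot\poly(n)
\]
and outputs an $n$-dimensional subspace $F$ and a matrix $X\in\R^{n\times d}$. With probability at least $9/10$,
\[
\cost_C(F)\le O(n^{1/4}\log n)\cdot\OPT(C),
\]
and there is a matrix $\wh A$ with $\|[\wh A,\ \wh AX]-C\|_{2,1}\le O(n^{1/4}\log n)\cdot\OPT(C)+\delta$. For $d=1$, the ratio is $O((n\log n)^{1/4})$.
\end{theorem}

\begin{remark}
To lower the failure probability to $\zeta$, repeat the algorithm $O(\log(1/\zeta))$ times and keep the subspace with the least estimated cost. Multiplying $C(I-P_F)$ by a Gaussian matrix with $O(\log(m/\zeta))$ columns estimates every row norm within a factor $2$, by the Johnson--Lindenstrauss lemma. This increases the running time by logarithmic factors only.
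\end{remark}

The same method applies to other powers of the distance. The SVD of the sampled rows has ratio $\wt O(n^{(2-p)/(2p)})$, and we improve this exponent for every $p<2$. The proof is in Appendix~\ref{sec:ext}.

\begin{theorem}[Other powers of the distance]\label{thm:p}
For every fixed $p\in(1,2)$, the guarantees of Theorem~\ref{thm:main} hold for the cost $\|\cdot\|_{2,p}$ with ratio $\wt O(n^{(2-p)/4})$.
\end{theorem}

\section{Hardness of Approximation}\label{sec:hard}

All our lower bounds hold for $d=1$. In this case $C$ has $n+1$ columns, and $\OPT(C)$ equals
\[
\mu_p(C)=\min_{\|x\|_2=1}\|Cx\|_p .
\]
We use the following three hypotheses. To \emph{distinguish} two distributions means to identify each correctly with probability at least $2/3$.

\paragraph{Randomized ETH.} No randomized algorithm decides 3-SAT formulas with $\ell$ clauses in time $2^{o(\ell)}$.

\paragraph{Planted Clique.} For every fixed $\epsilon>0$, no randomized polynomial-time algorithm distinguishes the random graph $G(N,1/2)$ from the same graph with a clique planted on $\Theta(N^{1/2-\epsilon})$ random vertices.

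\paragraph{Noisy planted vector.} Fix $\epsilon\in(0,1/2)$, and let $m=\lceil N\log N\rceil$ and $\rho=N^{-1/2+\epsilon}$. Under the null distribution, $C\in\R^{m\times N}$ has independent standard Gaussian entries. Under the planted distribution, we draw a uniformly random unit vector $x$. We then replace the component of each row along $x$ by an independent copy of $\sqrt{1-\rho}\,\xi+\sqrt\rho\,g$. Here $g$ is standard Gaussian, and $\xi$ is a random sign times $\rho^{-1/2}$ with probability $\rho$ and is $0$ otherwise. The hypothesis is that, for every such $\epsilon$, no randomized polynomial-time algorithm distinguishes the two.

\medskip
The last hypothesis is the least standard. Mao and Wein \cite{mw21} prove that low-degree polynomials fail to detect the planted vector in this range of parameters, even without the noise $g$. We include the noise because lattice reduction can exploit noiseless instances \cite{dk22,zswb22}.

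\begin{theorem}[Hardness]\label{thm:hard}
Let $d=1$ and fix $\epsilon\in(0,1/2)$. No randomized polynomial-time algorithm finds an $\alpha$-approximation with probability $9/10$ in any of the following cases.
\begin{enumerate}
\item[(a)] $1\le p<2$ is fixed and $\alpha=2^{(\log n)^{1/2-\epsilon}}$, assuming randomized ETH.
\item[(b)] $p=1$ and $\alpha=n^{1/8-\epsilon}$, assuming Planted Clique.
\item[(c)] $1\le p<2$ is fixed and $\alpha=n^{(2-p)/(4p)-\epsilon}$, assuming the noisy planted vector hypothesis. For $p=1$, this is $\alpha=n^{1/4-\epsilon}$.
\end{enumerate}
\end{theorem}

Together with \cite{dtv11}, part (a) shows that, under randomized ETH, subspace approximation with a fixed $p\ge1$ has a constant ratio exactly when $p\ge2$.

For part (a), the observation is that $\E|g^\top\Psi h|^p$, with Gaussian $g$ and $h$, is smallest on rank-one matrices among all $\Psi$ of the same Frobenius norm. Fitting a hyperplane can therefore detect a rank-one matrix in a subspace. For part (b), we replace the columns of the adjacency matrix by their pairwise products. Without a clique, the new matrix is a restricted isometry. With a clique, it stretches a sparse vector by a polynomial factor. The proofs are in Appendix~\ref{sec:pf_hard}.

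\appendix
\section*{Appendix}

\section{Sketching and Sampling Matrices}\label{sec:tools}

A CountSketch matrix $R\in\R^{N\times t}$ has one random sign in each row, in a uniformly random position. A Gaussian matrix $R\in\R^{N\times t}$ has independent $\mathcal N(0,1/t)$ entries.

\begin{theorem}[\cite{nn13,w14}]\label{thm:ose}
Let $V\in\R^{N\times n}$ have orthonormal columns. Let $R$ be a CountSketch matrix with $t\ge c_0n^2$ or a Gaussian matrix with $t\ge c_0n$, for a sufficiently large constant $c_0$. Then $V^\top RR^\top V\succeq I/2$ with probability at least $0.99$. Moreover, for every $y\in\R^N$,
\[
\E\|y^\top(RR^\top-I)V\|_2^2\le\frac{2n}{t}\|y\|_2^2 .
\]
\end{theorem}

\begin{theorem}[Lewis weight sampling \cite{cp15}]\label{thm:lewis}
Fix $1\le p<2$. Given $G\in\R^{m\times t}$ with $t\ge2$, one can compute in time $\wt O(\nnz(G)+m)+\poly(t)$ a random matrix $S$ that samples and rescales rows, with the following properties. It has $\wt O(t)$ rows, and $O(t\log t)$ rows if $p=1$. For every fixed $y\in\R^m$, $\E\|Sy\|_p^p\le\|y\|_p^p$. With probability at least $0.99$, $\|SGx\|_p\ge\frac12\|Gx\|_p$ for all $x$.
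\end{theorem}

\section{Omitted Proofs in Section~\ref{sec:alg}}

\subsection{Proof of Claim~\ref{clm:sample}}\label{sec:pf_sample}

\begin{proof}
In this proof, $\|\cdot\|$ denotes $\|\cdot\|_{2,p}$. Let $V$ be an orthonormal basis of an optimal subspace, and let $E=C-CVV^\top$. Then $EV=0$ and $\|E\|=\OPT(C)$.

By Theorem~\ref{thm:ose}, $\E\|E_iRR^\top V\|_2^2\le\|E_i\|_2^2$ for each row $i$. Since $p\le2$, Jensen's inequality gives $\E\|ERR^\top V\|^p\le\|E\|^p$. So with probability at least $0.98$, both $\|ERR^\top V\|\le100\|E\|$ and $\Gamma:=V^\top RR^\top V\succeq I/2$. Fix such an $R$, and set
\[
Z=R^\top V\Gamma^{-1}V^\top,\qquad\Delta=C-CRZ=E-ERR^\top V\Gamma^{-1}V^\top .
\]
Then $\|\Delta\|\le201\|E\|$.

By Theorem~\ref{thm:lewis} and Markov's inequality, with probability at least $0.97$ we have $\|SE\|\le100\|E\|$, $\|S\Delta\|\le100\|\Delta\|$, and $\|SCRx\|_p\ge\frac12\|CRx\|_p$ for all $x$. The first event gives $\OPT(SC)\le100\OPT(C)$. For a standard Gaussian vector $g$ and any matrix $G$, $\E\|Gg\|_p^p$ equals $\|G\|^p$ times a constant depending only on $p$. So the third event gives $\|SCRZ'\|\ge\frac12\|CRZ'\|$ for every matrix $Z'$. With $\Pi=I-P_F$,
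\[
\|C\Pi\|\le\|CRZ\Pi\|+\|\Delta\|\le2\|SCRZ\Pi\|+\|\Delta\|\le2\|SC\Pi\|+2\|S\Delta\|+\|\Delta\|.
\]
The first and third steps use the triangle inequality and the fact that $\Pi$ does not increase row norms. The last two terms sum to at most $201^2\OPT(C)$.
\end{proof}

\subsection{Proof of Claim~\ref{clm:remain}}\label{sec:pf_remain}

\begin{proof}
Let $F^*$ be optimal for $K$. Its orthogonal complement has dimension $r-n$. Before iteration $j$, the algorithm has chosen $r-n-j$ directions, and the columns of $Q$ span their orthogonal complement. Hence $(F^*)^\perp$ meets the column span of $Q$ in dimension at least $j$. Write $j$ orthonormal vectors of this intersection as the columns of $QY$. Then $Y$ has orthonormal columns, and $\|K_iQY\|_2\le\|K_i(I-P_{F^*})\|_2$ for every $i$. Summing over $i$ proves the claim.
\end{proof}

\subsection{Proof of Claim~\ref{clm:key}}\label{sec:pf_key}

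\begin{proof}
Let $Y$ be as in Claim~\ref{clm:remain}. Define vectors in $\R^j$ and their lengths by
\[
\bar a_i=Y^\top a_i,\qquad\bar b_i=Y^\top b_i,\qquad w_i=\|\bar a_i\|_2 .
\]
Let $W=\sum_iw_i\le\OPT$. From \eqref{eq:frame} and \eqref{eq:lp},
\begin{equation}\label{eq:restricted}
\sum_i\bar b_i\bar a_i^\top=I_j,\qquad|\langle\bar b_i,y\rangle|\le\Lambda\sum_l|\langle\bar a_l,y\rangle|\quad\text{for all $i$ and all $y\in\R^j$}.
\end{equation}
Indices with $w_i=0$ contribute nothing to these sums, and we omit them. Let
\[
\Sigma=\sum_i\frac{\bar a_i\bar a_i^\top}{w_i}.
\]
The vectors $\bar a_i$ span $\R^j$, so $\Sigma$ is positive definite. Also $\tr\Sigma=W$. We have
\begin{align*}
\frac{j^2}{W}\le\tr\Sigma^{-1}
&=\sum_i\langle\bar b_i,\Sigma^{-1}\bar a_i\rangle\\
&\le\Lambda\sum_{i,l}|\bar a_l^\top\Sigma^{-1}\bar a_i|\\
&\le\Lambda\Big(\sum_{i,l}w_iw_l\Big)^{1/2}\Big(\sum_{i,l}\frac{(\bar a_l^\top\Sigma^{-1}\bar a_i)^2}{w_iw_l}\Big)^{1/2}\\
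&=\Lambda W\sqrt j .
\end{align*}
The first step is the inequality between the arithmetic and harmonic means of the eigenvalues of $\Sigma$. The second and third steps use the two parts of \eqref{eq:restricted}. The fourth step is Cauchy--Schwarz. The last step holds because the second double sum equals $\tr(\Sigma^{-1}\Sigma\Sigma^{-1}\Sigma)=j$.

Thus $\Lambda\ge j^{3/2}/\OPT^2$, and \eqref{eq:lambda} finishes the proof.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:peel}}\label{sec:pf_peel}

\begin{proof}
By Claim~\ref{clm:key}, the product of $\beta\sqrt j\,\sigma$ and $j\lambda$ is at most $\beta\OPT^2$. So the smaller of the two is at most $\sqrt\beta\OPT$. This gives
\[
\|Kx_j\|_2^2\le\frac{\OPT^2}{\beta j}\ \text{ in a spectral step},\qquad\|Kx_j\|_1\le\frac{\sqrt\beta\OPT}{j}\ \text{ in an LP step}.
\]
The vectors $x_1,\dots,x_{r-n}$ form an orthonormal basis of $F^\perp$. Collect those from spectral steps as the columns of $X_{\rm sp}$, and the others as the columns of $X_{\rm lp}$. Then
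\begin{align*}
\cost_K(F)&\le\|KX_{\rm sp}\|_{2,1}+\|KX_{\rm lp}\|_{2,1}\\
&\le\sqrt s\,\|KX_{\rm sp}\|_F+\sum_{\text{LP steps }j}\|Kx_j\|_1\\
&\le\big(\sqrt{sH/\beta}+\sqrt\beta\,H\big)\OPT .
\end{align*}
The second step uses Cauchy--Schwarz for the first term, and $\|\cdot\|_2\le\|\cdot\|_1$ on each row for the second. With $\beta=\sqrt{s/H}$, both terms in the last line equal $s^{1/4}H^{3/4}$.
\end{proof}

\subsection{Proof of Claim~\ref{clm:convert}}\label{sec:pf_convert}

\begin{proof}
Let the rows of $V=[V_1,\ V_2]$ be an orthonormal basis of $F$, where $V_1$ is $n\times n$. We may assume $C\ne0$. Among any $n+1$ distinct values $\eta\in(0,\delta/\|C\|_{2,p}]$, at least one makes $V_1+\eta I$ invertible. For that value, output $X=(V_1+\eta I)^{-1}V_2$. With $\wh A=CV^\top(V_1+\eta I)$,
\[
[\wh A,\ \wh AX]=CP_F+\eta\,[CV^\top,\ 0].
\]
The last term has norm at most $\eta\|C\|_{2,p}\le\delta$. Only $X$ needs to be computed.
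\end{proof}

\subsection{Proof of Lemma~\ref{lem:time}}\label{sec:pf_time}

\begin{proof}
We bound each step.

1. Forming $CR_1$ takes time $O(\nnz(C)+n+d)$, and $\nnz(CR_1)\le\nnz(C)$. By Theorem~\ref{thm:lewis}, computing $S_1$ takes time $\wt O(\nnz(C))+\poly(n)$.

2. The matrix $C_1$ has $\poly(n)$ rows. So $C_2$, $U$ and $K$ can be computed in time $d\cdot\poly(n)$.

3. \textsc{Peel} solves at most $s$ singular vector problems and $s^2$ linear programs, on matrices of size at most $s\times s$. It suffices to solve each within a factor $2$. This weakens Claim~\ref{clm:key} by a factor $4$ and Lemma~\ref{lem:peel} by a factor $2$. Such solutions take $\poly(s)$ operations regardless of conditioning. For $u$, raise $(M^\top M)^{-1}$ to a power $O(\log s)$ and normalize its longest column. For the linear programs, first change variables so that $M$ has orthonormal columns. The objective is then within a factor $\sqrt s$ of the Euclidean norm, and the ellipsoid method applies.

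4. Computing $F$ and $X$ takes time $O(\nnz(C))+d\cdot\poly(n)$.
\end{proof}

\subsection{Putting it all together}\label{sec:pf_main}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Claim~\ref{clm:sample} to $C$ and then to $C_1$. With probability at least $0.9$, we have $\OPT(C_2)=O(\OPT(C))$ and, for all $F$,
\[
\cost_C(F)\le4\cost_{C_2}(F)+O(\OPT(C)).
\]
If $r\le n$, then $\cost_{C_2}(F)=0$. Suppose $r>n$. Projecting a subspace onto the row space of $C_2$ increases neither its dimension nor its distance to any row of $C_2$. So $\OPT(K)=\OPT(C_2)$, and Lemma~\ref{lem:peel} gives
\[
\cost_{C_2}(F)=O(s^{1/4}H^{3/4})\cdot\OPT(C).
\]
Here $s=O(n\log n)$ and $H=O(\log n)$. If $d=1$, then $r=n+1$ and $H=1$. Claim~\ref{clm:convert} and Lemma~\ref{lem:time} give the remaining statements.
\end{proof}

\section{Extension to Other Powers of the Distance}\label{sec:ext}

\begin{proof}[Proof of Theorem~\ref{thm:p}]
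Let $\theta=1/p-1/2$ and $\nu=p/(2-p)$. Constants in this proof may depend on $p$. In \textsc{Peel}, replace the $\ell_1$ norms by $\ell_p$ norms, and take the spectral step when $s^\theta\sqrt j\,\sigma\le j\lambda$. Equations \eqref{eq:frame}--\eqref{eq:lambda}, Claim~\ref{clm:remain} and Lemma~\ref{lem:time} hold for $\ell_p$ with the same proofs. Define $\bar a_i,\bar b_i,w_i$ as in Appendix~\ref{sec:pf_key}. Now $\sum_iw_i^p\le\OPT^p$.

{\bf Splitting the rows.} Define $\tau$ by $\tau^{2-p}\OPT^p=j\sigma^2/16$. Call $i$ heavy if $w_i>\tau$, and light otherwise. The light indices satisfy $\sum w_i^2\le j\sigma^2/16$. Since $M^\dagger$ has spectral norm $1/\sigma$, the matrix $L=\sum_{\rm light}\bar b_i\bar a_i^\top$ has $\|L\|_F\le\sqrt j/4$. The heavy indices satisfy
\[
W:=\sum_{\rm heavy}w_i\le\tau^{1-p}\OPT^p=O(\sigma\sqrt j)\cdot\Big(\frac{\OPT}{\sigma\sqrt j}\Big)^{\nu}.
\]

{\bf Bounding $\Lambda$.} Let $\Sigma=\sum_{\rm heavy}\bar a_i\bar a_i^\top/w_i$, which has trace $W$. Let $G$ be the projection onto its eigenvectors with eigenvalue at most $2W/j$. Then $\tr G\ge j/2$, so
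\[
\sum_{\rm heavy}\langle\bar b_i,G\bar a_i\rangle=\tr G-\tr(GL)\ge j/2-j/4=j/4 .
\]
In particular $W>0$. Pick a heavy $i$ with probability $w_i/W$, and put $y=G\bar a_i/w_i$. Then $\E\,yy^\top=G\Sigma G/W\preceq(2/j)I$. By \eqref{eq:lp} and Jensen's inequality,
\[
\frac j4\le\Lambda W\,\E\|MYy\|_p\le\Lambda W\Big(\sum_l\big(\E\langle\bar a_l,y\rangle^2\big)^{p/2}\Big)^{1/p}\le\Lambda W\sqrt{2/j}\,\OPT .
\]
Combining this with \eqref{eq:lambda} and the bound on $W$ gives
\[
(j\lambda)\,(\sqrt j\,\sigma)^\nu=O(\OPT^{1+\nu}).
\]

{\bf Summing the steps.} We have $\theta\nu=1/2$ and $1+\nu=2/(2-p)$. So the smaller of $j\lambda$ and $s^\theta\sqrt j\,\sigma$ is $O(s^{(2-p)/4}\OPT)$. As in Appendix~\ref{sec:pf_peel},
\[
\cost_K(F)\le s^\theta\|KX_{\rm sp}\|_F+\sum_{\text{LP steps }j}\|Kx_j\|_p=O\big(s^{(2-p)/4}(\sqrt H+H)\big)\OPT .
\]
Since $s=\wt O(n)$, the argument of Appendix~\ref{sec:pf_main} completes the proof.
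\end{proof}

\section{Omitted Proofs in Section~\ref{sec:hard}}\label{sec:pf_hard}

Each reduction builds a matrix $C$ for which $\mu_p(C)$ differs between two cases by a factor larger than $\alpha$. The cost of an $\alpha$-approximation then decides the case. Rounding the entries to polynomially many bits changes $\mu_p$ negligibly.

\subsection{Tools}

\begin{lemma}[Discretization]\label{lem:disc}
Let $1\le p<2$, and let $\xi_1,\dots,\xi_m$ be independent copies of a random vector $\xi\in\R^N$. Then
\[
\E\sup_{\|x\|_2=1}\Big|\frac1m\sum_i|\langle\xi_i,x\rangle|^p-\E|\langle\xi,x\rangle|^p\Big|\le4p\sqrt{\E\|\xi\|_2^{2p}/m}.
\]
\end{lemma}

\begin{proof}
On $|t|\le\|\xi_i\|_2$, the function $|t|^p$ has Lipschitz constant $p\|\xi_i\|_2^{p-1}$. Let $\varepsilon_i$ be independent random signs. Symmetrization and the contraction principle \cite[Theorem 4.12]{lt91} bound the left side by
\[
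\frac{4p}{m}\,\E\Big\|\sum_i\varepsilon_i\|\xi_i\|_2^{p-1}\xi_i\Big\|_2 .
\]
Jensen's inequality finishes the proof.
\end{proof}

In particular, for any fixed $\eta>0$, a scaled Gaussian matrix $G$ with $\poly(N)$ rows satisfies $\|Gx\|_p=(1\pm\eta)\|x\|_2$ for all $x\in\R^N$, with probability $1-o(1)$.

\begin{lemma}[Tensor products]\label{lem:tensor}
For $1\le p\le2$, $\mu_p(C\otimes C')=\mu_p(C)\mu_p(C')$.
\end{lemma}

\begin{proof}
The tensor product of two minimizers gives the upper bound. For the lower bound, view a vector as a matrix $Z$ with columns $z_l$. Then
\[
\Big(\sum_i\|C'(C_iZ)^\top\|_p^p\Big)^{1/p}\ge\mu_p(C')\|CZ\|_{2,p}\ge\mu_p(C')\Big(\sum_l\|Cz_l\|_p^2\Big)^{1/2}\ge\mu_p(C')\mu_p(C)\|Z\|_F .
\]
The middle step is Minkowski's inequality with exponent $2/p\ge1$.
\end{proof}

A \emph{product state} is a unit vector of the form $x\otimes y$ in $\mathbb C^D\otimes\mathbb C^D$.

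\begin{theorem}[Harrow and Montanaro \cite{hm13}]\label{thm:hm}
A 3-SAT formula with $\ell$ clauses can be mapped, in time $2^{\sqrt\ell\polylog\ell}$, to an operator $0\preceq T\preceq I$ on $\mathbb C^D\otimes\mathbb C^D$ with $D\le2^{\sqrt\ell\polylog\ell}$ and the following property. The maximum of $\langle\varphi,T\varphi\rangle$ over product states $\varphi$ is $1$ if the formula is satisfiable, and at most $1/2$ otherwise.
\end{theorem}

\begin{theorem}[Restricted isometry; \cite{rv08} and {\cite[Chapter 12]{fr13}}]\label{thm:rip}
Let $\Phi\in\R^{N\times N'}$ have independent rows, each distributed as a random vector $\xi$ with $\E\,\xi\xi^\top=I$ and $\|\xi\|_\infty\le1$. Suppose $N\ge c_1s\log^4N'$ for a sufficiently large constant $c_1$. Then, with probability $1-o(1)$ as $N'\to\infty$, every $y$ with at most $s$ nonzero entries satisfies $\|\Phi y\|_2\le\sqrt{2N}\|y\|_2$.
\end{theorem}

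\subsection{Proof of Theorem~\ref{thm:hard}(a)}

\begin{proof}
{\bf A rank-one test.} View a unit vector $\psi\in\mathbb C^D\otimes\mathbb C^D$ as a $D\times D$ matrix $\Psi$. Let $\pi_1\ge\pi_2\ge\cdots$ be its squared singular values, which sum to $1$. Let $g,h$ be independent standard complex Gaussian vectors. Given $h$, the variable $g^\top\Psi h$ is complex Gaussian with variance $\|\Psi h\|_2^2$. So, for a constant $c_p>0$,
\[
c_p\,\E|\mathrm{Re}(g^\top\Psi h)|^p=f(\pi):=\frac{\E\big(\sum_l\pi_l|h_l|^2\big)^{p/2}}{\E|h_1|^p}.
\]
The function $f$ is symmetric and strictly concave on the simplex, and equals $1$ at its vertices. Hence $f\ge1$. The polytope $\{\pi:\max_l\pi_l\le2/3\}$ has the permutations of $(2/3,1/3,0,\dots,0)$ as its vertices. On this polytope, therefore,
\[
f\ge\gamma:=f(2/3,1/3,0,\dots,0)>1 ,
\]
and $\gamma$ depends only on $p$.

{\bf A constant gap.} Let $T$ be given by Theorem~\ref{thm:hm}. Regard $\psi$ as a real vector of dimension $2D^2$, so that $\mathrm{Re}(g^\top\Psi h)$ is a real linear functional of $\psi$. Fix a small constant $\eta>0$. By Lemma~\ref{lem:disc}, we can sample a real matrix $C$ with $\poly(D)$ rows such that, with probability $0.99$, every unit vector $\psi$ satisfies
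\[
\|C\psi\|_p^p=f(\pi)+\big(10\|(I-T)\psi\|_2\big)^p\pm\eta .
\]
If the formula is satisfiable, some product state has $T\psi=\psi$, so $\mu_p(C)^p\le1+\eta$.

Suppose it is unsatisfiable. If $\|(I-T)\psi\|_2\ge1/10$, then $\|C\psi\|_p^p\ge2-\eta$. Otherwise, take a product state $\varphi$ with $|\langle\varphi,\psi\rangle|=\sqrt{\pi_1}$. Since $\|T\varphi\|_2^2\le\langle\varphi,T\varphi\rangle\le1/2$,
\[
\sqrt{\pi_1}\le\|T\varphi\|_2+\|(I-T)\psi\|_2\le2^{-1/2}+1/10<\sqrt{2/3}.
\]
Thus $\mu_p(C)^p\ge\min(2,\gamma)-\eta$. For small $\eta$, the two cases differ by a constant factor $\gamma'>1$.

{\bf Amplification.} Take the tensor power of $C$ of order $t=\lceil\ell^{1/2-\epsilon/2}\rceil$. It has size $2^{o(\ell)}$, so $\log n\le\ell$ for large $\ell$. By Lemma~\ref{lem:tensor}, its gap is
\[
(\gamma')^t>2^{\ell^{1/2-\epsilon}}\ge2^{(\log n)^{1/2-\epsilon}}
\]
for large $\ell$. A polynomial-time algorithm with this ratio would decide 3-SAT in randomized time $2^{o(\ell)}$.
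\end{proof}

\subsection{Proof of Theorem~\ref{thm:hard}(b)}

\begin{proof}
Let $\kappa=\lceil N^{1/2-\epsilon}\rceil$. Consider a graph on $2N$ vertices that is either random or has a planted clique of size $3\kappa$. Split the vertices into two fixed halves, and let $J\in\{\pm1\}^{N\times N}$ record the edges between them, with $+1$ for an edge. In the null case, the entries of $J$ are independent random signs. In the planted case, with probability $1-o(1)$, $J$ has an all-ones submatrix on $\kappa$ rows and a set $\mathcal K$ of $\kappa$ columns.

{\bf Construction.} Let $N'=\binom N2$ and $s=\binom\kappa2$. Define $\Phi\in\R^{N\times N'}$ by $\Phi_{i,\{k,l\}}=J_{ik}J_{il}$. For $y\in\R^{N'}$, put
\[
\|y\|_*=\|y\|_2+\|y\|_1/\sqrt s .
\]
Stacking a scaled Gaussian matrix on top of $I/\sqrt s$ gives a matrix $G$ with $\frac12\|y\|_*\le\|Gy\|_1\le2\|y\|_*$ for all $y$, with probability $1-o(1)$. Let $L=(\Phi^\top\Phi+NI)^{1/2}$ and $C=GL^{-1}$. Then $n+1=N'$, and
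\[
\mu_1(C)=\min_{y\ne0}\frac{\|Gy\|_1}{\|Ly\|_2}.
\]

{\bf The null case.} The rows of $\Phi$ are independent, have entries $\pm1$, and have identity second moment. Also $s=O(N^{1-2\epsilon})$. So Theorem~\ref{thm:rip} applies. Sort the coordinates of any $y$ by decreasing magnitude and cut them into blocks of size $s$. The first block has Euclidean norm at most $\|y\|_2$. Each later block has Euclidean norm at most $s^{-1/2}$ times the $\ell_1$ norm of the preceding block. Hence $\|\Phi y\|_2\le\sqrt{2N}\|y\|_*$, and so $\|Ly\|_2\le3\sqrt N\|y\|_*$. This gives
\[
\mu_1(C)\ge\frac1{6\sqrt N}.
\]

{\bf The planted case.} Let $y$ be the indicator vector of the pairs inside $\mathcal K$. Then $\|y\|_*=2\sqrt s$. At least $\kappa$ entries of $\Phi y$ equal $s$, so $\|Ly\|_2\ge s\sqrt\kappa$. This gives
\[
\mu_1(C)\le\frac4{\sqrt{\kappa s}}.
\]
The gap is $\Omega(\sqrt{\kappa s/N})=\Omega(N^{1/4-3\epsilon/2})=\Omega(n^{1/8-3\epsilon/4})$. This exceeds $n^{1/8-\epsilon}$ for large $N$.
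\end{proof}

\subsection{Proof of Theorem~\ref{thm:hard}(c)}

\begin{proof}
Use the input matrix $C$ itself, so that $n+1=N$. In the null case, Lemma~\ref{lem:disc} with exponent $1$ shows that $\mu_1(C)\ge m/2$ with probability $1-o(1)$, because $N/m\to0$ and $\sqrt{2/\pi}>1/2$. H\"older's inequality then gives $\mu_p(C)\ge m^{1/p}/2$.

In the planted case, the hidden vector $x$ satisfies
\[
\E\|Cx\|_p^p\le2m\big(\rho^{1-p/2}+\rho^{p/2}\big)\le4m\rho^{1-p/2}.
\]
By Markov's inequality, $\mu_p(C)\le400\,m^{1/p}\rho^{1/p-1/2}$ with probability at least $0.99$. The gap is $\Omega(N^{(1/2-\epsilon)(1/p-1/2)})$. Since $1/p-1/2\le1/2$, this exceeds $n^{(2-p)/(4p)-\epsilon}$ for large $N$.
\end{proof}

\end{document}
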